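\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\E}{\widehat{\mathrm{Ext}}{}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Stable endomorphism rings in tame blocks]{Universal deformation rings and stable endomorphism rings in tame blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $W$ for the Witt vectors of an algebraically closed field $k$ of characteristic $2$. Let $B$ be a block of a finite group algebra $kG$ whose defect group $D$ is dihedral, semidihedral or generalized quaternion of order $2^n\ge 8$. We prove that the universal deformation ring of every $B$-module with stable endomorphism ring $k$ is either one of seven explicit subquotient algebras of $WD$, or has the form $W[[t]]/2^bt^\epsilon J$ with $2\le b\le n$, $\epsilon\in\{0,1\}$ and $J=(1)$ or $(2,t)$. The second alternative occurs if and only if $B$ has more ordinary irreducible characters than $D$. This decides a question of Bleher and Chinburg for every tame block.
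\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic $2$, with ring of Witt vectors $W$. Bleher and Chinburg \cite{bc} proved that a finitely generated $kG$-module $V$ with stable endomorphism ring $k$ has a universal deformation ring $R(G,V)$. Such rings are test cases for the deformation rings of profinite Galois groups, and they can be studied by block theory. Their computation has been guided by the following question from \cite{bc}, in which we understand subquotients as $W$-algebras.

\begin{question}
\label{qu:main}
If $V$ has stable endomorphism ring $k$ and lies in a block with defect group $D$, must $R(G,V)$ be a subquotient of $WD$?
\end{question}

The answer is yes for cyclic blocks \cite{bc}, for Klein four defect groups \cite{bl} and for nilpotent blocks \cite{bcs}. Dihedral blocks were treated in \cite{diloc,3sim} and, in the case of two simple modules, by Bleher, Llosent and Schaefer \cite{2sim}. By work of Eisele \cite{eisele} and Macgregor \cite{mac}, these papers give a positive answer for all dihedral blocks. They depend on listing the indecomposable modules as strings and bands.

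For non-nilpotent blocks with semidihedral or generalized quaternion defect groups, only special modules have been handled. The most general result is \cite[Thm. 1.1]{tame}, which builds on \cite{quat,brauerpaper} and assumes that the \emph{ordinary} endomorphism ring of $V$ is $k$. This covers finitely many modules in each block. On the other hand, Bleher \cite{large} answered Question \ref{qu:main} negatively for double covers of simple groups with dihedral Sylow $2$-subgroups. She found modules with $R(G,V)\cong W[[t]]/(2f(t))$ for an undetermined power series $f$.

We extend the description of the rings in \cite[Thm. 1.3]{2sim} to all tame blocks and all modules with stable endomorphism ring $k$. Let $k(B)$ and $k(D)$ be the numbers of ordinary irreducible characters of $B$ and $D$, and let $l(B)$ be the number of simple $B$-modules. For $\sigma\in D$ generating a subgroup of index $2$, put
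$$q_D(t)=\prod_{\varrho\in\mathrm{Irr}(D),\ \varrho(1)=2}(t-\varrho(\sigma))\in W[t].$$
More detailed statements are in Propositions \ref{prop:stablend} and \ref{prop:flat}--\ref{prop:exist}.

\begin{thm}
\label{thm:main}
Let $B$ be a block of $kG$ whose defect group $D$ is dihedral, semidihedral or generalized quaternion of order $2^n\ge 8$. Let $V$ be a finitely generated $B$-module with stable endomorphism ring $k$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] The ring $R(G,V)$ is a subquotient of $WD$, and is isomorphic to one of
\begin{gather*}
k,\quad W,\quad W[\Z/2],\quad W[\Z/2\times\Z/2],\quad W[[t]]/(t^2,2t),\\
W[[t]]/(q_D(t)),\quad W[[t]]/(t\,q_D(t),2\,q_D(t)).
\end{gather*}
\item[(ii)] We have $R(G,V)\cong W[[t]]/2^bt^\epsilon J$, where $2\le b\le n$, $\epsilon\in\{0,1\}$, and $J$ is the unit ideal or $(2,t)$.
\end{enumerate}
Case $(ii)$ occurs for some $V$ if and only if $k(B)>k(D)$, and then the ring $(W/4W)[[t]]$ occurs. If $D$ is generalized quaternion and $l(B)=3$, then $(W/2^nW)[[t]]$ occurs as well.
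\end{thm}

\begin{cor}
\label{cor:main}
For a block $B$ of infinite tame representation type with defect group $D$, the following are equivalent:
\begin{enumerate}
\item[(i)] Question $\ref{qu:main}$ has a positive answer for $B$.
\item[(ii)] We have $k(B)=k(D)$.
\item[(iii)] No $B$-module with stable endomorphism ring $k$ has universal deformation ring $(W/4W)[[t]]$.
\end{enumerate}
\end{cor}

Thus the positive answer extends from dihedral and nilpotent blocks to exactly one further class: the semidihedral blocks with $l(B)=2$ and $k(B)=2^{n-2}+3$. Both bounds on $b$ are attained. We do not determine all the triples $(b,\epsilon,J)$ that occur.

The proof does not classify the modules. It bounds their self-extensions by combining Tate duality with a cohomology class of degree $4$, and then identifies the ring from the characters of the lifts. The use of generalized decomposition numbers for this purpose is due to Bleher \cite{brauerpaper}. We also borrow Benson's induction from the stabilizer of a line \cite{benline}, and trace congruences in the style of Kn\"orr \cite{knorr}. Lemma \ref{lem:points} is close to work of Dorobisz \cite{dor}, and its proof follows the pattern of exceptional character theory.

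Section \ref{s:prelim} contains general lemmas on deformations. Section \ref{s:tame} deals with characters and cohomology of tame blocks. Section \ref{s:stablend} analyzes the modules with stable endomorphism ring $k$, and Section \ref{s:udr} computes their deformation rings. Background on supports and localization is collected in Section \ref{s:background}.

\section{Preliminaries}
\label{s:prelim}

Let $F$ be the fraction field of $W$, and let $v$ be the valuation on $\overline F$ with $v(2)=1$. Let $\OO$ be the valuation ring of a sufficiently large finite extension $K$ of $F$. All modules are finitely generated. We write $M[1]=\Omega^{-1}M$, we let $\E^r$ denote Tate Ext, and we put $\df(M)=v(|G|)-v(\dim M)$.

A \emph{stable brick} is an indecomposable $kG$-module with stable endomorphism ring $k$. Projective summands do not affect deformation rings \cite{bc}, so we discard them when convenient. For a stable brick $V$ in a block $B$ with defect group $D$, put
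$$H^r=\E^r(V,V),\qquad d=\dim H^1,\qquad R=R(G,V),\qquad \overline R=R/2R.$$
Let $U$ be the universal lift, and put $U_A=A\otimes_RU$ and $\overline U=U/2U$.

By \cite{maz}, $R=W[[t_1,\ldots,t_d]]/I$ with $I\subseteq(2)+\m^2$, where $\m$ is the maximal ideal of the power series ring. The obstruction to lifting $U$ modulo $I^2$ is a class
\begin{equation}
\label{eq:obs}
o\in\HH^2(G,\End_R(U)\otimes_RI/I^2),
\end{equation}
whose reduction induces an injection $\Hom(I/\m I,k)\to H^2$. The quadratic parts of the relations of $\overline R$ are spanned by the components of $(\sum t_ra_r)^2$, where $a_1,\ldots,a_d$ is the corresponding basis of $H^1$.

We use Tate duality in two forms (see \cite[Chap. VI]{brown}). For $kG$-modules, $\E^r(M,M')$ is dual to $\E^{-1-r}(M',M)$. In particular $H^{-1}=k\varepsilon$, and the products $H^r\times H^{-1-r}\to H^{-1}$ form a perfect symmetric pairing. It follows that $\varepsilon$ is killed by composition with any map out of $V$ that is not split injective, or into $V$ that is not split surjective. For $\OO G$-lattices, $\E^r(L,L')$ is $K/\OO$-dual to $\E^{-r}(L',L)$, and the pairing in degree $0$ is $|G|^{-1}\mathrm{tr}$.

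Let $M,M'$ be lifts of $kG$-modules $M_0,M_0'$ over a complete local ring $A$. The Tate complex of $\Hom_A(M,M')$ is homotopy equivalent to a minimal complex $C^*(M,M')$, in which $C^r$ is free of rank $\dim\E^r(M_0,M_0')$. This complex commutes with base change. A homomorphism $M_0\to M_0'$ lifts if and only if its stable class does, since maps factoring through projectives are traces from the trivial subgroup. In $C^*(U,U)$ we have $\partial^0=0$, because the identity is a cocycle, and hence $\partial^{-2}=0$ by duality. Let $g\in R$ represent $\partial^{-1}$, so that $\E^0(U_A,U_A)=A/gA$.

A \emph{point} of $V$ is a $W$-algebra homomorphism $R\to\overline F$. We identify it with the corresponding lift $L$ over $\OO$, whose character is denoted by $\chi_L$.

\begin{lemma}
\label{lem:points}
\begin{enumerate}
\item[(i)] The ring $R[1/2]$ is a finite product of fields. Every point $L$ satisfies $\E^0(L,L)=\OO/2^{\df(V)}\OO$.
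\item[(ii)] Distinct points $L,L'$ satisfy $\langle\chi_L,\chi_{L'}\rangle=\langle\chi_L,\chi_L\rangle-1$. If there are at least two points, their characters are $\theta+\iota\alpha$, where $\iota=\pm1$ and the Galois invariant generalized character $\theta$ are fixed, and $\alpha$ runs through a Galois stable set of irreducible characters that agree on $2$-regular elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduction embeds $k\otimes\Hom_{\OO G}(L,L')$ in $\End_{kG}(V)$. The image contains the hyperplane of maps factoring through projectives, and it contains the identity exactly when $L$ and $L'$ are the same point. This gives the inner products. So for $L\ne L'$ the generalized character $\chi_L-\chi_{L'}$ has norm $2$ and vanishes on $2$-regular elements. It is therefore a difference of two irreducible characters.

For fixed $L'$ these differences have pairwise inner product $1$. Hence they all share their positive constituent, or all share their negative constituent. This produces $\theta$ and $\iota$. They are unique if we take $\iota=1$ when there are only two points. As the Galois group permutes the points, (ii) follows.

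In particular there are finitely many points, so the Jacobson ring $R[1/2]$ is Artinian. If $\mathfrak p$ is the kernel of the map $\OO\otimes_W R\to\OO$ given by $L$, then
\begin{equation}
\label{eq:cot}
\Hom_\OO(\mathfrak p/\mathfrak p^2,K/\OO)\cong\HH^1(G,\End_\OO(L)\otimes K/\OO)\cong\E^2(L,L).
\end{equation}
This has finite length, so $R[1/2]$ is reduced. Finally, $\E^0(L,L)$ is generated by the identity, and its order is determined by the perfect pairing $|G|^{-1}\mathrm{tr}$.
\end{proof}

\begin{lemma}
\label{lem:functor}
Let $\Delta$ be an Artinian quotient of $\overline R$, and put $\Phi M=U\otimes_RM$ for $\Delta$-modules $M$.
\begin{enumerate}
\item[(i)] The map $\Hom_\Delta(M,M')\to\E^0(\Phi M,\Phi M')$ is surjective, and the map $\mathrm{Ext}^1_\Delta(M,M')\to\E^1(\Phi M,\Phi M')$ is injective.
\item[(ii)] If $B$ is tame, then $\Delta$ is not wild.
\item[(iii)] If $\overline R=k[t]/(t^m)$ with $m\ge2$, then $\E^1(\overline U,V)=0$.
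\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for $M=M'=k$. Since $\Phi$ is exact, it follows in general from the four lemma by induction on lengths.

If $M$ is indecomposable and not free, then (i) shows that $\Phi M$ has a non-zero local stable endomorphism ring, and that $\Phi M$ determines $M$. A wild $\Delta$ would thus give a two-parameter family of pairwise non-isomorphic $B$-modules of fixed dimension, each the sum of an indecomposable and a projective module. Over a tame algebra such modules lie in finitely many one-parameter families. This proves (ii).

For (iii), put $V_r=\overline U/t^r\overline U$. For $2\le r\le m$ the sequence $0\to V_{r-1}\to V_r\to V\to0$ has a surjective connecting map $\Hom_{kG}(V_{r-1},V)\to H^1$. So $\E^1(V_r,V)$ injects into $\E^1(V_{r-1},V)$, and all these spaces have dimension at most $1$. If $\E^1(V_m,V)\ne0$, there is therefore an extension $M$ of $V_m$ by $V$ whose restriction to $tV_m\cong V_{m-1}$ is $V_m$. Let $t$ act on $M$ as the composite $M\to V_m\subset M$. Then $M$ is a lift over $k[t]/(t^{m+1})$ which reduces to $\overline U$. This contradicts universality.
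\end{proof}

\begin{lemma}
\label{lem:family}
Suppose $d=1$ and $I\subseteq2^bW[[t]]$ with $b\ge1$.
\begin{enumerate}
\item[(i)] We have $g\in2^bR$, and $2^b$ divides $|D|$.
\item[(ii)] Suppose $B$ is tame, and let $k'$ be an algebraic closure of $k((t))$. Then $k'\otimes_kB$ has a stable brick $V'$ with $\Omega^2V'\cong V'$. Moreover $I\subseteq4W[[t]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A=(W/2^bW)[[t]]$. The logarithmic derivative with respect to $t$ of a matrix representation of $U_A$ is a $1$-cocycle lifting a generator $a$ of $H^1$. Hence $\partial^1=0$ in $C^*(U_A,U_A)$. Since $\partial^{-2}=0$, every class in $H^{-2}$ lifts over $A$. So $\varepsilon\in aH^{-2}$ lifts, which means that $g$ vanishes in $A$. Thus $\E^0(U_A,U_A)=A$. This group is killed by $|D|$, because $U_A$ is projective relative to $D$.

(ii) Take $A=k[[t]]$. As $\partial^{-1}=\partial^0=\partial^1=0$, the non-projective part $V'$ of $k'\otimes_A\overline U$ is a stable brick, and the derivative class remains non-zero over $k((t))$. By the Noether--Deuring theorem, $V'$ is therefore not defined over $k$. By \cite[Thm. D]{cb}, only finitely many indecomposable $B$-modules $M$ of each dimension fail to satisfy $\Omega^2M\cong M$. That a given finite list contains all exceptions of a given dimension is a first order statement, so it remains true over $k'$. Hence $\Omega^2V'\cong V'$.

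For a $k'G$-module $M$, let $\vartheta_M\in\mathrm{Ext}^2(M,M)$ be the obstruction to lifting $M$ over $W(k')/4$. These classes commute with homomorphisms and with restriction, and they vanish on trivial modules. Restricting to a Sylow $2$-subgroup and using a composition series, we see that each $\vartheta_M$ is nilpotent. But $\E^2(V',V')$ is spanned by an isomorphism, so $\vartheta_{V'}=0$.

The obstruction to lifting $\overline U$ over $(W/4W)[[t]]$ lies in $\E^2(\overline U,\overline U)$, which is torsion free over $k[[t]]$ because $\partial^1=0$. It maps to $\vartheta_{V'}$ when $t$ is sent to its Teichm\"uller representative. Hence it is zero. The resulting map $R\to(W/4W)[[t]]$ is an isomorphism modulo $2$, so $I\subseteq4W[[t]]$.
\end{proof}

\section{Tame blocks}
\label{s:tame}

If $B$ is nilpotent, then $R\cong W[D/[D,D]]$ by \cite[Cor. 1.2]{bcs}. This rests on Carlson's theorem \cite{carlson} that the stable bricks of $kD$ are endo-trivial. Until the proof of Theorem \ref{thm:main} we therefore work under the following assumption.

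\begin{hypo}
\label{hyp}
The block $B$ of $kG$ is not nilpotent, and its defect group $D$ is dihedral, semidihedral or generalized quaternion of order $2^n\ge8$.
\end{hypo}

Fix a maximal Brauer pair of $B$, with fusion system $\mathcal F$ and source idempotent $i$. Let $\sigma\in D$ have order $2^{n-1}$, and let $z$ be the central involution of $D$. Denote the corresponding blocks of $C_G(\sigma)$ and $C_G(z)$ by $b_\sigma$ and $b_z$.

\subsection{Ordinary characters for tame blocks}

The roots of $q_D$ are $0$ and, for each $1\le r\le n-3$, one Galois orbit of size $2^r$. This orbit is closed under $s\mapsto-s$ and consists of uniformizers of an extension of $F$ of degree $2^r$. For $s$ in this orbit,
\begin{equation}
\label{eq:qprime}
v(q_D'(s))=n-1-2v(s).
\end{equation}
Indeed, the conjugates of $s$ contribute the valuation $r+1-2^{-r}$ of the different, the smaller orbits contribute $1-2^{-r}$ in total, and each larger orbit contributes $1$.

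The block $b_\sigma$ has defect group $\langle\sigma\rangle$ and a single irreducible Brauer character $\varphi$. Let $f\in WC_G(\sigma)$ be a primitive idempotent in this block. Then $\chi(\sigma f)$ is the generalized decomposition number of $\chi$ at $(\sigma,\varphi)$. We need the following results of Brauer, Olsson and Erdmann \cite{brauer,olsson,erd}; see also \cite{brauerpaper}.

\begin{enumerate}
\item[(C1)] The irreducible characters of $B$ are four characters of height $0$, characters $\alpha_s$ of height $1$ indexed by the roots $s$ of $q_D$, and $k(B)-k(D)\in\{0,1,2\}$ further characters of height $n-2$. We have $k(B)=k(D)$ if and only if $b_z$ is nilpotent.
\item[(C2)] The number $\chi(\sigma f)$ equals $\pm1$ for height $0$, equals $s$ for $\alpha_s$, and equals $0$ otherwise.
\item[(C3)] The $\alpha_s$ share a row of the decomposition matrix. If $l(B)=2$, the characters of height $0$ form two pairs with equal rows, and these two rows are linearly independent. There are no other repeated rows. Every row has an entry $1$.
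\end{enumerate}
By orthogonality, the two members of a pair in (C3) have opposite values at $\sigma f$. Put $\kappa=\mathrm{Tr}_{C_G(\sigma)}^G(\sigma\sum_h\varphi(h^{-1})h)\in Z(WG)$, where $h$ runs over the $2$-regular elements of $C_G(\sigma)$. The Cartan invariant of $b_\sigma$ is $2^{n-1}$, so
\begin{equation}
\label{eq:kappa}
\chi(\kappa)=2^{1-n}|G|\,\chi(\sigma f).
\end{equation}

Let $V$ be a stable brick in $B$. Let $\tau\in R$ be the trace of $\sigma f$ on $U$, and let $R^\flat$ be the image of $R$ in $R[1/2]$. On a point $L$, the element $\kappa$ acts as a scalar $\omega_L\in\OO$ plus a map factoring through a projective. Such maps have trace in $|G|\OO$. Writing $\lambda_L=\chi_L/\chi_L(1)$, we get for all $r\ge1$
\begin{equation}
\label{eq:cong}
\lambda_L(\kappa^r)\equiv\omega_L^r\pmod{2^{\df(V)}},\qquad
\lambda_L(\kappa)=2^{1-n}\frac{|G|}{\dim V}\,\tau(L).
\end{equation}

\begin{lemma}
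\label{lem:chars}
If $V$ has at least two points, then one of the following holds.
\begin{enumerate}
\item[(i)] We have $l(B)=2$, there are exactly two points, and the values of $\tau$ at them differ by $2$. Moreover $R^\flat=W[\tau]\cong W[\Z/2]$ and $\df(V)\ge n-1$.
\item[(ii)] The points $L_s$ are indexed by a Galois stable set $\mathcal T$ of roots of $q_D$ and have characters $\theta+\iota\alpha_s$. There is $t\in\pm\tau+W$ with $t(L_s)=s$, and $\df(V)=n-1$. If $d=1$, or if $\mathcal T$ is a single orbit, then $R^\flat=W[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:points} and (C3), either there are two points $L,L'$ whose characters differ by the difference of a pair of height $0$, or the characters are as in (ii).

In the first case $\tau(L)-\tau(L')=\pm2$. So the points are not conjugate, and $R^\flat$ is a local subring of $W\times W$ containing $\tau$. This gives $R^\flat=W[\tau]\cong W[\Z/2]$. Both $\omega_L$ and $\omega_{L'}$ reduce to the eigenvalue of $\kappa$ on $V$. By (\ref{eq:cong}), $\df(V)+2-n=v(\lambda_L(\kappa)-\lambda_{L'}(\kappa))>0$.

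In the second case $\theta(\sigma f)\in W$, and we take $t=\iota(\tau-\theta(\sigma f))$. Choose $0\ne s\in\mathcal T$; then $n\ge4$. Put $L=L_s$ and $L'=L_{-s}$. Since $v(\tau(L))\le v(s)<1$ and $\lambda_L(\kappa)$ is integral, $\df(V)\ge n-1$.

Suppose $\df(V)=n$. By (\ref{eq:cong}), $\omega_L,\omega_{L'}\in2\OO$ and $\omega_L-\omega_{L'}\in4\OO$, so $\omega_L^3-\omega_{L'}^3\in16\OO$. By (\ref{eq:kappa}), $\kappa$ acts in $\alpha_{\pm s}$ as $\pm s$ times a common unit. Also $v(\alpha_s(1)/\dim V)=1$. Hence $\lambda_L(\kappa^3)-\lambda_{L'}(\kappa^3)$ has valuation $2+3v(s)<4$. This contradicts (\ref{eq:cong}), so $\df(V)=n-1$.

The point $L_s$ is defined over $F(s)$, and $s$ is a uniformizer of this ramified field. This settles the case of a single orbit. If $d=1$, write $t=c_0+c_1t_1+\cdots$ with $c_r\in W$. Evaluation at $L_s$ shows that $c_1$ is a unit, so $t$ generates $R$.
\end{proof}

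\subsection{Cohomology of tame blocks}
\label{ss:coh}

We recall the following from \cite{lin,linbook}. A $B$-module $M$ is a summand of $\mathrm{Ind}_D^G(iM)$. We have $\df(M)\le n$, with equality if and only if $\dim iM$ is odd. The $\mathcal F$-stable classes in $\HH^*(D,k)$ act centrally on the Tate Ext groups of $B$-modules, through Hochschild cohomology. On the $kD$-modules $iM$ this action becomes the cup product.

Let $\varrho$ be a faithful $2$-dimensional complex representation of $D$. The character of $\varrho\oplus\det(\varrho)^{-1}$ is $-1$ on all involutions and $1$ on all elements of order $4$. It is therefore $\mathcal F$-stable, and so is its second Chern class $\zeta\in\HH^4(D,k)$. If $D$ is generalized quaternion, then $\zeta$ is a periodicity class. On a Klein four subgroup $E$, with $\HH^*(E,k)=k[x_1,x_2]$, it restricts to
$$\zeta|_E=u^2,\qquad\text{where } u=x_1^2+x_1x_2+x_2^2.$$
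Call $M$ \emph{$\zeta$-periodic} if $\zeta:M\to M[4]$ is a stable isomorphism.

If $l(B)=2$, the focal subgroup has index $2$ in $D$, and this defines a stable class $\xi\in\HH^1(D,k)$. We have $\xi^2\ne0$, since $D/[D,D]$ is elementary abelian. If $D$ is semidihedral and $\mathrm{Aut}_{\mathcal F}(E)$ has order $2$, then $l(B)=2$, the focal subgroup is generalized quaternion, and $\xi|_E\ne0$.

\section{Stable endomorphism rings}
\label{s:stablend}

Assume Hypothesis \ref{hyp}. This section uses the groups $\Gamma_E$, the lines $\ell_E$, the functors $\rho_E$ and the modules of type $Y$ introduced in Section \ref{s:background}.

\begin{prop}
\label{prop:periodic}
Let $V$ be a periodic stable brick in $B$. Then either $V$ is of type $Y$ and has period $3$, or $b_z$ is not nilpotent and the support of $V$ is the line of $\langle z\rangle$.
\end{prop}

\begin{proof}
This is clear if $D$ is generalized quaternion, since $b_z$ then has fusion system $\mathcal F$. Otherwise, by Lemma \ref{lem:benson}, $V$ is stably induced from a periodic stable brick in a block $c$ of the stabilizer $H$ of a line. Here $c^G=B$, and the line belongs to a group $Q$ of order $2$ or $4$.

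If $|Q|=4$, then $H/C_G(Q)$ has odd order, because an involution in $\mathrm{GL}_2(\mathbb F_2)$ fixes only one line, which is rational. So $c$ has normal defect group $Q$ and is Morita equivalent to $kQ$ or $kA_4$. By Section \ref{ss:klein}, $V$ is of type $Y$.

If $|Q|=2$, then up to conjugacy either $c=b_z$, or $c$ is a nilpotent block with Klein four defect group. By \cite{carlson}, a nilpotent block whose defect group has rank $2$ has no periodic stable brick. The assertion follows.
\end{proof}

\begin{prop}
\label{prop:stablend}
Every stable brick $V$ in $B$ satisfies one of the following.
\begin{enumerate}
\item[(i)] The module $V$ is $\zeta$-periodic or has $\df(V)=n$. Moreover $d\le1$, and $I$ is generated by $d$ elements.
\item[(ii)] We have $d=1$ and $\dim H^2=2$. For each quotient $A$ of $R$ of length $2$, the connecting map $H^2\to H^3$ of
$$0\to\End_k(V)\to\End_A(U_A)\to\End_k(V)\to0$$
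is non-zero. If $\dim_k\overline R<\infty$, then $\overline U$ is stably isomorphic to a module of type $Y$.
\item[(iii)] The module $V$ is of type $Y$, and $R\cong k$.
\end{enumerate}
If $V$ is $\zeta$-periodic, or if no $\Gamma_E$ has order $3$, then $(i)$ holds.
\end{prop}

\begin{proof}
Suppose some $\rho_EV$ has a non-projective indecomposable summand with support $\ell_E$. Let $M$ be the corresponding $B$-module under Lemma \ref{lem:benson}. By Lemma \ref{lem:local}(ii), the inclusion and projection of this summand come from maps $M\to V\to M$ whose composite is invertible. So $V\cong M$, and (iii) holds by Section \ref{ss:klein} and Lemma \ref{lem:Y}.

Assume from now on that there is no such summand. By Lemma \ref{lem:local}(iii), localization gives a graded ring homomorphism
$$H^*\to\A=\prod_E\End_{\Xi_E}(\mathcal V_E),$$
where $\mathcal V_E$ is free over $\Xi_E$, say of rank $r_E$. It sends $\zeta$ to the non-zero-divisor $u^2$. Applying Lemma \ref{lem:local}(ii) to the fibre of $\zeta:V\to V[4]$, we obtain a long exact sequence
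\begin{equation}
\label{eq:les}
\cdots\to H^{r-4}\xrightarrow{\zeta}H^r\to(\A/u^2\A)^r\to H^{r-3}\xrightarrow{\zeta}H^{r+1}\to\cdots.
\end{equation}

Put $e_r=\dim(\A/u\A)^r$. If $\Gamma_E=1$, then $E$ contributes $r_E^2$ to each $e_r$. If $|\Gamma_E|=3$, it contributes $\sum_{p\in\Z/3}m_pm_{p+r}$, where $m_p$ counts the basis elements of $\mathcal V_E$ of degree $p$ modulo $3$. Hence $e_{\pm1}=e_{\pm2}$, and $(\A/u\A)^0$ is a product of matrix algebras over $k$. Also $r_E\equiv\dim iV\pmod2$ for every $E$.

If $e_0=0$, then $V$ is $\zeta$-periodic, and duality gives $\dim H^2=\dim H^{-3}=d$.

\medskip
\noindent\textit{Claim $1$.} If $e_0>0$, then $e_0\le2$ and $\dim H^2=d+e_0-1$. If $e_0=2$, some $y\in H^2$ has $y^2\in k^*\zeta$ and maps to $u$ times a unit of $\A$.

\medskip
\noindent\textit{Proof of Claim $1$.}
Let $c_r$ be the dimension of the cokernel of $\zeta:H^{r-4}\to H^r$. By duality the kernel of $\zeta:H^{r-3}\to H^{r+1}$ has dimension $c_{2-r}$. So (\ref{eq:les}) gives $c_r+c_{2-r}=e_r+e_{r-2}$. Since $c_0=1$, we get
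\begin{equation}
\label{eq:c12}
c_1=e_1,\qquad c_2=e_0+e_1-1.
\end{equation}
Comparing the kernel and cokernel of $\zeta:H^{-3}\to H^1$ gives $\dim H^2-d=c_2-c_1=e_0-1$.

By (\ref{eq:c12}), the image of $H^2$ has codimension $1$ in $(\A/u^2\A)^2$. Let $X$ be the space of $x\in(\A/u\A)^0$ such that $ux$ lies in this image. It has codimension at most $1$. If $y,y'\in H^2$ map to $ux,ux'$, then $yy'$ maps to $0$ in $\A/u^2\A$. By (\ref{eq:les}), $yy'\in\zeta H^0=k\zeta$. Cancelling $u^2$ in $\A$, we find that $xx'$ is a scalar.

If $e_0\ge2$, then $X$ meets the span of two orthogonal non-zero idempotents non-trivially. So $X$ contains an element $x$ whose square is a non-zero scalar. As $xX\subseteq k$, it follows that $X=kx$ and $e_0=2$. This proves Claim 1.

\medskip
\noindent\textit{Claim $2$.} If $e_0\le1$, then (i) holds.

\medskip
\noindent\textit{Proof of Claim $2$.}
If $e_0=1$, then one $r_E$ equals $1$, so $\df(V)=n$. By parity there is no second class of Klein four subgroups, so $D$ is semidihedral. For either value of $e_0$ we have $\dim H^2=d$, and it remains to show $d\le1$.

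We use that $k[t_1,t_2,t_3]/(t_1,t_2,t_3)^2$ and $\Delta=k[t_1,t_2]/(t_2^2,t_1^3,t_1^2t_2)$ are wild \cite{ringel}. The first excludes $d\ge3$, by Lemma \ref{lem:functor}(ii).

Suppose $d=2$. We first show that elements of $H^1$ commute. If $e_0=1$ and $\Gamma_E=1$, this holds because $\xi$ defines a central element of $H^1$ with non-zero image in $\A$. Otherwise $\zeta:H^{-3}\to H^1$ is bijective, by periodicity or by (\ref{eq:c12}). Then $(a,a',a'')\mapsto aa'\,\zeta^{-1}a''\in H^{-1}$ is a cyclically symmetric trilinear form on $H^1$, since $\zeta$ is central. On a plane every such form is symmetric. By duality, $aa'=a'a$.

Consequently $(t_1a_1+t_2a_2)^2=t_1^2a_1^2+t_2^2a_2^2$. If $a_1^2,a_2^2$ are linearly dependent, we can change the basis so that $a_1^2=0$. Then $\overline R$ maps onto $\Delta$, which is impossible. So the two relations of $\overline R$ can be chosen with leading forms $t_1^2,t_2^2$. Hence $R$ is a complete intersection which is free of rank $4$ over $W$, and $V$ has four points. In Lemma \ref{lem:chars}(ii), a set $\mathcal T$ of size $4$ is a single orbit. Therefore $R=W[t]$, contradicting $d=2$. This proves Claim 2.

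\medskip
Now let $e_0=2$, and let $K_y$ be the fibre of $y:V\to V[2]$. As $y^2\in k^*\zeta$, Lemma \ref{lem:local}(ii) applies to $K_y$. We get an exact sequence
$$H^{-1}\xrightarrow{y}H^1\to(\A/u\A)^1\to H^0\xrightarrow{y}H^2\to(\A/u\A)^2.$$
Since $y$ is neither zero nor invertible, $y\varepsilon=0$ and $H^1\cong(\A/u\A)^1$. Thus $d=e_1$ and $\dim H^2=d+1$. There are two ways to have $e_0=2$, treated in the next two claims.

\medskip
\noindent\textit{Claim $3$.} If $D$ is dihedral and both $r_E$ equal $1$, then (i) holds.

\medskip
\noindent\textit{Proof of Claim $3$.}
We have $\df(V)=n$, and $d=e_1$ is the number of $E$ with $\Gamma_E=1$. As $B$ is not nilpotent, $d\le1$ and we may choose $E$ with $N_E\cong A_4$. Applying $\rho_E$ and then the trace defines a linear map $H^2\to\HH^2(A_4,k)$. It is non-zero on $y$, because $\mathcal V_E$ has rank one. It takes the obstruction for $U$ to the obstruction for $\det\rho_EU:A_4\to R^*$. This character has order dividing $3$, so it is unobstructed. Hence $\Hom(I/\m I,k)$ embeds in a hyperplane of $H^2$, which proves Claim 3.

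\medskip
\noindent\textit{Claim $4$.} Suppose that only one $\mathcal V_E$ is non-zero, that $|\Gamma_E|=3$, and that $\mathcal V_E$ has two basis elements, of different degrees modulo $3$. Then (ii) holds.

\medskip
\noindent\textit{Proof of Claim $4$.}
Here $e_1=e_2=1$, so $d=1$ and $\dim H^2=2$. Let $a$ span $H^1$. The exact sequence provides $y'\in H^2$ with non-zero image in $\A/u\A$. The images of $a$ and $y'$ are opposite off-diagonal matrix units, up to invertible factors. So $ay'\ne y'a$. For $A=k[t]/(t^2)$ the connecting map is the commutator with $a$, and is therefore non-zero.

For $A\cong W/4W$ the connecting map is a Bockstein $\beta$. It commutes with $\rho_E$ and with restriction to $E$. There it is a derivation over the Bockstein of $\HH^*(E,k)$, and it extends to the localization at $\ell_E$. Write the image of $y$ as $ux$ with $x$ invertible. Then $\beta(ux)\equiv x_1x_2(x_1+x_2)\,x$ modulo $u$. This is non-zero, because $x_1x_2(x_1+x_2)$ does not vanish on $\ell_E$. So $\beta(y)\ne0$.

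Finally suppose $\dim_k\overline R<\infty$. Let $Y$ be of type $Y$ for $E$, and put $h^r(M)=\E^r(Y,M)$. By Lemma \ref{lem:local}, $h^*(V)$ is a shift of $\mathcal V_E/u\mathcal V_E$. Replacing $Y$ by a shift, we may assume
$$h^{-1}(V)\cong h^0(V)\cong k,\qquad h^{-2}(V)=h^1(V)=0.$$
Locally $K_y$ is the fibre of $u$ on $\rho_EV$. So $K_y$ is the sum of two different shifts of $Y$, both mapping non-trivially to $V$. Hence $K_y\cong Y\oplus Y[1]$.

Let $\pi:\overline U\to V$ be the projection. By Lemma \ref{lem:functor}, $\E^1(\overline U,V)=0$ and $\E^0(\overline U,V)=k\pi$. The triangle $V[1]\to K_y\to V\to V[2]$ therefore embeds $\E^0(\overline U,Y)$ in $k\pi$. The space $\E^0(\overline U,Y)$ is dual to $h^{-1}(\overline U)$. This contains $h^{-1}(V)\ne0$, since $\overline U$ is filtered by copies of $V$ and $h^{-2}(V)=0$. So $\pi$ is stably non-zero and factors as $\overline U\to Y\to V$.

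Since $h^1(V)=0$, the map $Y\to V$ lifts to $\overline U$. We obtain a stable endomorphism $\gamma$ of $\overline U$ that factors through $Y$ and satisfies $\pi\gamma=\pi$. The stable endomorphism ring of $\overline U$ is local by Lemma \ref{lem:functor}(i), so $\gamma$ is invertible. Hence $\overline U$ is stably isomorphic to $Y$. This proves Claim 4.

\medskip
The last assertion of the proposition is clear from this case division.
\end{proof}

\section{Universal deformation rings}
\label{s:udr}

Assume Hypothesis \ref{hyp}, and let $V$ be a stable brick in $B$. By Proposition \ref{prop:stablend}, $d\le1$. So either $R$ is finite over $W$, or $\overline R\cong k[[t]]$.

\subsection{The finite rings in part (i) of Proposition \ref{prop:stablend}}

\begin{prop}
\label{prop:flat}
If $V$ is as in Proposition $\ref{prop:stablend}(i)$ and $R$ is finite over $W$, then $R$ is isomorphic to $W$, $W[\Z/2]$ or $W[[t]]/(q_D(t))$.
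\end{prop}

\begin{proof}
If $d=0$, then $R=W$. If $d=1$, then $R=R^\flat$ is free over $W$ of rank at least $2$, so Lemma \ref{lem:chars} applies. Its first case gives $W[\Z/2]$. In its second case $R=W[t]/(h)$ with $h=\prod_{s\in\mathcal T}(t-s)$. Also $\df(V)=n-1$, so $V$ is $\zeta$-periodic and every $H^r$ has dimension $1$. We show that $h=q_D$ by computing a Herbrand quotient in two ways.

Normalize lengths by $\mathrm{len}(\OO/c\OO)=v(c)$. Let $M$ be an $\OO G$-lattice with $M[4]\cong M$ stably. For any $\OO G$-module $M'$ put
$$T(M,M')=\sum_{r=0}^3(-1)^r\,\mathrm{len}\,\E^r(M,M').$$
By periodicity this is additive in $M'$. It vanishes on projective $kG$-modules, and hence on all modules of finite length, because the Cartan matrix is non-singular. So it depends only on the character of $M'$. By Tate duality, $T$ is symmetric on lattices of period dividing $4$.

Choose $0\ne s\in\mathcal T$, and put $L=L_s$ and $L'=L_{-s}$. The lattice $\Omega^4L$ is a point of $V$. Its character differs from $\chi_L$ by a virtual projective character that vanishes on $2$-regular elements, hence by zero. Thus $\Omega^4L\cong L$, and likewise for $L'$. Put
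$$\Theta=T(L,L)-T(L,L')-T(L',L)+T(L',L').$$

The complexes $C^*(L,L)$ and $C^*(L,L')$ have rank one in each degree and become exact over $K$. So their differentials are alternately zero and non-zero. In the first complex $\partial^0=0$. Lemma \ref{lem:points} and (\ref{eq:cot}) then give $T(L,L)=n-1+v(h'(s))$. In the second, $v(\partial^0)=v(2s)$, since the identity of $V$ lifts modulo an ideal exactly when the two points agree modulo that ideal. So the even cohomology vanishes and $\E^1(L,L')$ has length $v(2s)$. By duality so does $\E^{-1}(L,L')$. Therefore
\begin{equation}
\label{eq:theta}
\Theta=2(n-1)+2v(h'(s))+4v(2s).
\end{equation}

For the second computation, write $s=\psi(\sigma)+\psi^*(\sigma)$, where $\psi+\psi^*$ is the restriction to $\langle\sigma\rangle$ of an irreducible character of $D$. The character $\psi^*/\psi$ has order at least $4$. Let $\eta$ be the character of $\langle\sigma\rangle$ of order $2$. Put $M_\psi=\OO Gf\otimes_{\OO\langle\sigma\rangle}\OO_\psi$, a lattice of period dividing $2$. For $\chi\in\mathrm{Irr}(B)$,
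$$\langle\chi_{M_\psi}-\chi_{M_{\psi\eta}},\chi\rangle=2^{2-n}\sum_{r\text{ odd}}\psi(\sigma^r)^{-1}\chi(\sigma^rf),$$
where $r$ runs modulo $2^{n-1}$. The numbers $\chi(\sigma^rf)$ are the Galois conjugates of $\chi(\sigma f)$. By (C2), the $B$-component of $\chi_{M_\psi}-\chi_{M_{\psi\eta}}$ is therefore $\alpha_s-\alpha_{-s}=\iota(\chi_L-\chi_{L'})$. By the symmetry of $T$, we may compute $\Theta$ by pairing $M_\psi-M_{\psi\eta}$ with $\alpha_s-\alpha_{-s}$.

We have $\E^r(M_\psi,M')=\E^r_{\OO\langle\sigma\rangle}(\OO_\psi,fM')$. So $T(M_\psi,M')=2T_0(\psi,\chi_{fM'})$, where $T_0$ is the bilinear form on characters of $\langle\sigma\rangle$ given by
$$T_0(\psi,\psi)=n-1,\qquad T_0(\psi,\psi_1)=-v(\psi(\sigma)-\psi_1(\sigma))\quad(\psi_1\ne\psi).$$
The value $T_0(\psi-\psi\eta,\gamma)=T_0(1,(1-\eta)\psi^{-1}\gamma)$ depends only on the values of $\gamma$ at generators of $\langle\sigma\rangle$. At these, $(\alpha_s-\alpha_{-s})(\sigma^rf)$ agrees with $(1-\eta)(\psi+\psi^*)$. Now
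\begin{align*}
T_0(\psi-\psi\eta,\psi-\psi\eta)&=2(n-1)+2v(2)=2n,\\
T_0(\psi-\psi\eta,\psi^*-\psi^*\eta)&=2v(\psi(\sigma)+\psi^*(\sigma))-2v(\psi(\sigma)-\psi^*(\sigma))=0.
\end{align*}
Hence $\Theta=4n$. By (\ref{eq:theta}) and (\ref{eq:qprime}), $v(h'(s))=n-1-2v(s)=v(q_D'(s))$. Since $h$ divides $q_D$ and all roots of $q_D$ have positive valuation, $h=q_D$.
\end{proof}

\subsection{The rings in part (ii) of Proposition \ref{prop:stablend}}

\begin{prop}
\label{prop:torsion}
If $V$ is as in Proposition $\ref{prop:stablend}(ii)$, then $I=(h)$ or $I=h\m$ for some $h\in W[[t]]$. If $R$ is finite over $W$, it is isomorphic to $W[[t]]/(t^2,2t)$ or $W[[t]]/(t\,q_D(t),2\,q_D(t))$.
\end{prop}

\begin{proof}
Suppose $I$ is not principal. Then $\Hom(I/\m I,k)\cong H^2$. As $W[[t]]$ is factorial, $I=hI_0$, where $I_0$ is generated by a regular sequence $h_1,h_2\in\m$.

If $I_0\ne\m$, then $I_0$ maps to zero in a quotient $A$ of $W[[t]]$ of length $2$, which is also a quotient of $R$. The module $I\cong I_0$ is presented by the single relation $(h_2,-h_1)$, so $I\otimes A$ is free of rank $2$ over $A$. The two components of the image of the class (\ref{eq:obs}) then lift a basis of $H^2$ to $\HH^2(G,\End_A(U_A))$. So the connecting map $H^2\to H^3$ vanishes, contrary to Proposition \ref{prop:stablend}(ii). Thus $I_0=\m$.

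Now let $\overline R=k[t]/(t^m)$. Then $\overline U$ is stably of type $Y$, so it has no lift over $W/4W$ by Lemma \ref{lem:Y}. Hence $R$ is not free over $W$, and $I=h\m$ with $h$ a distinguished polynomial of degree $m-1$. If $m=2$, a translation of $t$ gives $I=(t^2,2t)$.

If $m\ge3$, then $V$ has $m-1\ge2$ points, and $\df(V)\ge n-1$ by Lemma \ref{lem:chars}. Since $\dim\overline U=m\dim V$ and $\df(\overline U)=1$, the number $m$ is divisible by $2^{n-2}$. In particular $m\ne3$, so we are in case (ii) of Lemma \ref{lem:chars}. Then $m-1=|\mathcal T|\le2^{n-2}-1$, so $\mathcal T$ contains all roots of $q_D$. With the element $t$ of that lemma as coordinate, $h=q_D$.
\end{proof}

\subsection{The rings that are not finite over $W$}

\begin{prop}
\label{prop:infinite}
If $\overline R\cong k[[t]]$, then $k(B)>k(D)$ and $R$ is as in Theorem $\ref{thm:main}(ii)$.
\end{prop}

\begin{proof}
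Apply Proposition \ref{prop:periodic} over $k'$ to the module $V'$ of Lemma \ref{lem:family}(ii). As $\Omega^2V'\cong V'$, the block $b_z$ is not nilpotent. By (C1), $k(B)>k(D)$.

By Lemma \ref{lem:points}, $I\ne0$. Propositions \ref{prop:stablend} and \ref{prop:torsion} give $I=2^bh_0J$, where $h_0$ is a distinguished polynomial and $J=(1)$ or $\m$. By Lemma \ref{lem:family}, $2\le b\le n$. The degree of $h_0$ is the number of points of $V$. It remains to show that this is at most $1$, since a translation then makes $h_0$ equal to $1$ or $t$.

Suppose there are at least two points. Let $L,L'$ be the two points in case (i) of Lemma \ref{lem:chars}, or $L_{\pm s}$ with $s\ne0$ in case (ii). Then $\delta=\tau(L)-\tau(L')$ satisfies $v(\delta)<2\le n-1$.

The element $\kappa$ acts on $U$ stably as a scalar $\omega\in R$. On $B$ it is a constant plus a nilpotent element, and $\E^0(\overline U,\overline U)=k[[t]]$ is reduced by Lemma \ref{lem:family}(i). Hence $\omega\in W+2R$. As $R^\flat=W[\tau]$, we get $\omega(L)-\omega(L')\in2\delta\OO$. If $\df(V)=n-1$, then (\ref{eq:cong}) gives $\delta\in2\delta\OO+2^{n-1}\OO$, which is false.

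So $\df(V)=n$ and $l(B)=2$, by Lemma \ref{lem:chars}. Then $\dim iV$ is odd, so $\HH^*(D,k)$ injects into $\mathrm{Ext}^*_{kD}(iV,iV)$. Therefore $\xi$ defines an element of $H^1$ with non-zero square. This forces $\overline R\cong k[t]/(t^2)$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:middle}
Let $S$ be a $\zeta$-periodic stable brick in $B$ with $\E^1(S,S)=0$ and $e=\df(S)\ge2$. Let $0\to\Omega^2S\to V\xrightarrow{\pi}S\to0$ be the almost split sequence. Then $V$ has stable endomorphism ring $k$, and $R(G,V)\cong(W/2^eW)[[t]]$.
\end{lemma}

\begin{proof}
By duality, $\E^r(S,S)$ has dimension $1,0,0,1$ for $r\equiv0,1,2,3\pmod4$. So $R(G,S)=W$; let $L$ be the lift of $S$ over $W$. Consider the triangle $S[-2]\to V\to S\xrightarrow{\varepsilon}S[-1]$. Applying $\E^*(-,S)$ shows that $\E^r(V,S)$ has dimension $1,1,0,0$. Applying $\E^*(V,-)$ then gives $\E^0(V,V)\cong k$ and an exact sequence
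$$0\to\E^1(V,V)\to\E^1(V,S)\xrightarrow{\varepsilon}\E^0(V,S).$$
Modulo the $2$-part of $|G|$ we have $\dim V\equiv2\dim S$ and $\dim S[1]\equiv-\dim S$. So $\df(V)=e-1$, and no module filtered by copies of $V$ is stably isomorphic to $S[1]$. In particular the last map above is zero. Thus $d=1$, and $\pi a\ne0$ for a generator $a$ of $H^1$.

Suppose $\overline R$ is finite dimensional. Since $\E^2(V,S)=0$, the space $\E^1(\overline U,S)$ maps onto $\E^1(V,S)\ne0$. It is killed by $\varepsilon$, because $\overline U$ is stably indecomposable and is not $S[1]$. So $\E^1(\overline U,V)\ne0$, contradicting Lemma \ref{lem:functor}(iii). Hence $\overline R\cong k[[t]]$. As $V$ is $\zeta$-periodic, $I$ is principal.

The complex $C^*(U,R\otimes L)$ has rank one in degrees $0,1$ and is zero in degrees $-1,2$. Since $\pi a\ne0$, its differential $\partial^0\in R$ generates the cotangent space of $\overline R$. We take it as the coordinate $t$. Thus $\pi$ lifts to a map $U_A\to A\otimes L$ exactly when $t$ vanishes in $A$.

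A lift of $V$ together with $\pi$ is an extension of $A\otimes L$ by $A\otimes\Omega^2L$ whose class lifts $\varepsilon$. In $C^*(L,L)$ the differential $\partial^{-1}$ has valuation $e$, by Lemma \ref{lem:points}(i). So such an extension exists exactly when $2^eA=0$. Therefore $R/tR=W/2^eW$. For $A=R/tR$, the lift of $\pi$ freely generates $\E^0(U_A,A\otimes L)$ and is killed by $g$. Hence $g\in tR$.

By Proposition \ref{prop:infinite}, either $I=(2^e)$, or $I=(2^b(t-c))$ with $c\in2W$ and $b+v(c)=e$. Assume the latter. By Lemma \ref{lem:family}(i), $g=2^b\gamma(t)$ for some $\gamma\in W[[t]]$. Since $g\in tR$, we have $2^b\gamma(0)\in2^eW$, and therefore $2^b\gamma(c)\in2^eW$. But at the point $t=c$ the element $g$ has valuation $\df(V)=e-1$, by Lemma \ref{lem:points}(i). This contradiction shows $I=(2^e)$.
\end{proof}

\begin{prop}
\label{prop:exist}
If $k(B)>k(D)$, then $(W/4W)[[t]]$ is the universal deformation ring of a stable brick in $B$. If $D$ is generalized quaternion and $l(B)=3$, the same is true of $(W/2^nW)[[t]]$.
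\end{prop}

\begin{proof}
Suppose first that no $\Gamma_E$ has order $3$. Let $\chi$ be one of the further characters of height $n-2$ in (C1) or, for the second assertion, a character of height $0$. By (C3), its row is not repeated and has an entry $1$. The corresponding indecomposable projective lattice has a quotient lattice with character $\chi$. The reduction $S$ of this quotient has a simple top occurring only once, so $\End_{kG}(S)=k$. Moreover $\df(S)=2$ or $n$, respectively.

By Lemma \ref{lem:points}(ii), a second point of $S$ would have an irreducible character with the same row. So $S$ has exactly one point. By Proposition \ref{prop:stablend}, $S$ is $\zeta$-periodic, and $R(G,S)$ has at most as many relations as generators. By \cite[Thm. 1.1]{tame}, $R(G,S)$ is finite over $W$. It is therefore free of rank one, so $\E^1(S,S)=0$. Now apply Lemma \ref{lem:middle}.

In general, if $k(B)>k(D)$, the preceding construction applies to $b_z$. It gives a module $S$ with $\df(S)=2$, whose support is the line of $\langle z\rangle$ by Proposition \ref{prop:periodic}. By Lemma \ref{lem:benson}, the non-projective part of $\mathrm{Ind}_{C_G(z)}^GS$ lies in $B$ and has the same Tate Ext algebra as $S$. It has the same value of $\df$. It is $\zeta$-periodic because $u$ vanishes on no rational line. Lemma \ref{lem:middle} applies again.
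\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$ and Corollary $\ref{cor:main}$]
If $B$ is nilpotent, then $k(B)=k(D)$ and $R\cong W[\Z/2\times\Z/2]$. Otherwise Propositions \ref{prop:stablend} and \ref{prop:flat}--\ref{prop:exist} give the list of rings and the criterion for case (ii).

The rings in case (ii) are not finite over $W$, so they are not subquotients of $WD$. The first five rings in case (i) are quotients of $W[D/[D,D]]$. The class sum of $\sigma$ in $D$ generates a subalgebra $W[t]/((t^2-4)q_D(t))$ of $WD$, and the last two rings are quotients of it. This proves the theorem.

The corollary follows when $|D|\ge8$. The remaining tame blocks have Klein four defect groups. For these $k(B)=4=k(D)$, and Question \ref{qu:main} has a positive answer by \cite{bl}.
\end{proof}

\section{Background: Modules supported on a line}
\label{s:background}

\subsection{Induction from the stabilizer of a line}

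We refer to \cite[Vol. II, Chap. 5]{ben} for support varieties. The support of an indecomposable periodic module is a line. A module whose support is a finite union of lines is stably a direct sum of modules supported on single lines. We use the same letter for a line in the variety of a subgroup and for its image in the variety of a larger group. The next lemma is due to Benson \cite{benline}.

\begin{lemma}
\label{lem:benson}
Let $Q\le G$ be an elementary abelian $2$-subgroup. Let $\ell$ be a line in the variety of $Q$ that lies in the variety of no proper subgroup, and let $H$ be its stabilizer in $N_G(Q)$. Then induction from $H$ to $G$ is an equivalence between the stable categories of modules supported on $\ell$. Its inverse takes the part of the restriction supported on $\ell$. It sends modules in a block $c$ to modules in $c^G$.
\end{lemma}

\begin{proof}
Let $X$ be a $kH$-module supported on $\ell$. The Mackey formula and Quillen stratification give $\mathrm{Res}\,\mathrm{Ind}\,X=X\oplus X'$, where $\ell$ is not in the support of $X'$. Hence induction is fully faithful. Let $M$ be a $kG$-module supported on $\ell$, and let $X$ be the part of its restriction supported on $\ell$. The cone of $\mathrm{Ind}\,X\to M$ has trivial support, so it is projective. The last assertion is Nagao's theorem, since the vertices of the non-projective summands of $X$ contain $Q$, and $C_G(Q)\le H$.
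\end{proof}

\subsection{Klein four subgroups}
\label{ss:klein}

Let $E$ be a Klein four group. Every non-projective indecomposable module for $kE$ or $kA_4$ is a shift of a simple module or has a line as support. The algebra $kE$ has no periodic stable brick. The periodic stable bricks of $kA_4$ are the six uniserial modules of length $2$. They have no self-extensions and form two $\Omega$-orbits of length $3$, one supported on each of the two lines $u=0$. (See \cite{ben,bl}.)

Assume Hypothesis \ref{hyp}. Let $E$ run over representatives of the conjugacy classes of Klein four subgroups of $D$. There are two, one or none, according as $D$ is dihedral, semidihedral or generalized quaternion. These are also the $\mathcal F$-classes, and $C_D(E)=E$. Choose one of the two lines $u=0$ and call it $\ell_E$; the two are interchanged by $N_D(E)$.

Let $H_E$ be the stabilizer of $\ell_E$ in $N_G(E)$. Let $c_E$ be the block of $H_E$ covering the block of $C_G(E)$ determined by the maximal Brauer pair. Up to conjugacy, the $c_E$ are all the blocks with $c^G=B$ that arise in Lemma \ref{lem:benson} from the lines $\ell_E$. Let $\Gamma_E$ be the subgroup of elements of order $1$ or $3$ in $\mathrm{Aut}_{\mathcal F}(E)$, and put $N_E=E\rtimes\Gamma_E$.

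The block $c_E$ has normal defect group $E$. By the structure of such blocks \cite{linbook}, over $W$ it is a matrix algebra over $WN_E$. There is a primitive idempotent $j\in WC_G(E)$ with $jWH_Ej\cong WN_E$ as interior $E$-algebras. Put $\rho_EM=jM$, viewed as a module for $N_E$.

Suppose $|\Gamma_E|=3$. The three uniserial $kN_E$-modules of length $2$ with support $\ell_E$ correspond, by Lemma \ref{lem:benson}, to three stable bricks in $B$. We say that these are \emph{of type $Y$}.

\begin{lemma}
\label{lem:Y}
A module $Y$ of type $Y$ has period $3$, has $\df(Y)=1$, and has no lift over $W/4W$. Moreover $R(G,Y)\cong k$.
\end{lemma}

\begin{proof}
The period and the vanishing of $\E^1(Y,Y)$ follow from Lemma \ref{lem:benson}. The simple $c_E$-modules have equal dimensions and $\df=2$, and $Y$ is stably induced from a module of length $2$. Hence $\df(Y)=1$.

It remains to exclude a lift over $W/4W$. Summands of liftable modules are liftable, since the obstruction is natural. The restriction of $Y$ to $E$ has a $2$-dimensional summand on which generators act as $1+\nu$ and $1+c\nu$, with $\nu\ne0$, $\nu^2=0$ and $c\notin\mathbb F_2$. Suppose these lift to commuting matrices $g_1,g_2$ with square $1$. By Cayley--Hamilton both have trace $0$, and $g_2=c_0+c_1g_1$ for scalars $c_0,c_1$. So $2c_0=0$. But $c_0$ reduces to $1+c\ne0$, a contradiction.
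\end{proof}

\subsection{Localization}

Let $\Xi_E$ be obtained from $\HH^*(N_E,k)$ by inverting the homogeneous elements that do not vanish on $\ell_E$. It is a graded discrete valuation ring with uniformizer $u$. Its residue ring is a Laurent polynomial ring on a generator of degree $|\Gamma_E|$. For $B$-modules $M,M'$ put
$$\E^*(M,M')_{\mathrm{loc}}=\prod_E\Xi_E\otimes_{\HH^*(N_E,k)}\E^*_{kN_E}(\rho_EM,\rho_EM').$$
The natural map $\E^*(M,M')\to\E^*(M,M')_{\mathrm{loc}}$ respects products and long exact sequences.

\begin{lemma}
\label{lem:local}
\begin{enumerate}
\item[(i)] An $\mathcal F$-stable class acts on $\E^*(M,M')_{\mathrm{loc}}$ through its restrictions to the groups $E$. Also $\dim\rho_EM\equiv\dim iM\pmod2$.
\item[(ii)] The natural map is bijective if $M$ or $M'$ is supported on the union of the lines $\ell_E$. This condition holds for the fibre of any stable map $M_0\to M_0[r]$ that has a power in $k^*\zeta$.
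\item[(iii)] Suppose no $\rho_EM$ has a non-projective summand with support $\ell_E$. Then $\mathcal V_E=\Xi_E\otimes\HH^*(N_E,\rho_EM)$ is free over $\Xi_E$, of rank congruent to $\dim iM$ modulo $2$, and $\E^*(M,M)_{\mathrm{loc}}=\prod_E\End_{\Xi_E}(\mathcal V_E)$. For a module $Y$ of type $Y$ belonging to $E$, $\rho_EY$ is locally the cone of $u$ on a shift of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The block of $C_G(E)$ in question has a single simple module, so it determines a single local point of $E$ on $B$. Let $j'$ be an idempotent in this point. As functors to $kE$-modules, $M\mapsto jM$ and $M\mapsto iM$ are the sums of one copy, respectively $\mu\ge1$ copies, of $M\mapsto j'M$ and of functors whose values are projective relative to proper subgroups of $E$. Such values have even dimension and vanish on localizing at $\ell_E$. Restriction from $N_E$ to $E$ is injective, so Section \ref{ss:coh} gives the first assertion. The number $\mu$ is odd because $B$ has a module of height $0$, and this gives the second.

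(ii) Suppose $M$ satisfies the condition. By Lemma \ref{lem:benson} we may assume that it is induced from a $c_E$-module $X$ with support $\ell_E$. Frobenius reciprocity gives $\E^*(M,M')=\E^*_{kN_E}(jX,\rho_EM')$. Localization does not change this group, and it kills the other summands of the modules $\rho_{E'}M$. The case of $M'$ is symmetric. If $M$ is a fibre as stated, then $iM$ is supported where $\zeta$ vanishes, which is on the lines $\ell_E$. As $M$ is a summand of $\mathrm{Ind}_D^G(iM)$, it satisfies the condition.

(iii) Summands supported on other lines have even dimension and vanish locally. The remaining non-projective summands are shifts of simple modules, and have odd dimension. Choose a $\Gamma_E$-eigenvector in $\HH^1(E,k)$ that does not vanish on $\ell_E$. It is locally invertible, and it identifies each simple module locally with a shift of $k$. This gives the assertions about $M$. If $|\Gamma_E|=3$, the other eigenvector differs from $u$ by a local unit, and its cones on the simple modules are shifts of the uniserial modules with support $\ell_E$.
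\end{proof}

\begin{thebibliography}{99}

\bibitem{ben} D.~J.~Benson, Representations and Cohomology, I, II. Cambridge University Press, 1991.

\bibitem{benline} D.~J.~Benson, Cohomology of modules in the principal block of a finite group. New York J. Math. 1 (1995), 196--205.

\bibitem{bl} F.~M.~Bleher, Universal deformation rings and Klein four defect groups. Trans. Amer. Math. Soc. 354 (2002), 3893--3906.

\bibitem{diloc} F.~M.~Bleher, Universal deformation rings for dihedral $2$-groups. J. London Math. Soc. (2) 79 (2009), 225--237.

\bibitem{3sim} F.~M.~Bleher, Universal deformation rings and dihedral defect groups. Trans. Amer. Math. Soc. 361 (2009), 3661--3705.

\bibitem{quat} F.~M.~Bleher, Universal deformation rings and generalized quaternion defect groups. Adv. Math. 225 (2010), 1499--1522.

\bibitem{brauerpaper} F.~M.~Bleher, Brauer's generalized decomposition numbers and universal deformation rings. arXiv:1204.0071.

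\bibitem{large} F.~M.~Bleher, Large universal deformation rings. arXiv:1204.3201.

\bibitem{bc} F.~M.~Bleher and T.~Chinburg, Universal deformation rings and cyclic blocks. Math. Ann. 318 (2000), 805--836.

\bibitem{bcs} F.~M.~Bleher, T.~Chinburg and R.~C.~Soto, Universal deformation rings, endo-trivial modules, and semidihedral and generalized quaternion $2$-groups. arXiv:1612.03703.

\bibitem{2sim} F.~M.~Bleher, G.~Llosent and J.~B.~Schaefer, Universal deformation rings and dihedral blocks with two simple modules. arXiv:1012.1668.

\bibitem{tame} F.~M.~Bleher, G.~Llosent and J.~B.~Schaefer, Universal deformation rings and tame blocks. arXiv:1309.0153.

\bibitem{brauer} R.~Brauer, On $2$-blocks with dihedral defect groups. Symposia Mathematica XIII, Academic Press, 1974, 367--393.

\bibitem{brown} K.~S.~Brown, Cohomology of Groups. Springer-Verlag, 1982.

\bibitem{carlson} J.~F.~Carlson, A characterization of endotrivial modules over $p$-groups. Manuscripta Math. 97 (1998), 303--307.

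\bibitem{cb} W.~W.~Crawley-Boevey, On tame algebras and bocses. Proc. London Math. Soc. (3) 56 (1988), 451--483.

\bibitem{dor} K.~Dorobisz, A necessary condition for characteristic zero universal deformation rings of finite group representations. arXiv:1407.3922.

\bibitem{eisele} F.~Eisele, $p$-adic lifting problems and derived equivalences. arXiv:1102.1674.

\bibitem{erd} K.~Erdmann, Blocks of Tame Representation Type and Related Algebras. Lecture Notes in Math. 1428, Springer-Verlag, 1990.

\bibitem{knorr} R.~Kn\"orr, Virtually irreducible lattices. Proc. London Math. Soc. (3) 59 (1989), 99--132.

\bibitem{lin} M.~Linckelmann, Transfer in Hochschild cohomology of blocks of finite groups. Algebr. Represent. Theory 2 (1999), 107--135.

\bibitem{linbook} M.~Linckelmann, The Block Theory of Finite Group Algebras, I, II. Cambridge University Press, 2018.

\bibitem{mac} N.~Macgregor, Morita equivalence classes of tame blocks of finite groups. arXiv:2106.13056.

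\bibitem{maz} B.~Mazur, Deforming Galois representations. In: Galois groups over $\mathbb Q$, Springer-Verlag, 1989, 385--437.

\bibitem{olsson} J.~B.~Olsson, On $2$-blocks with quaternion and quasidihedral defect groups. J. Algebra 36 (1975), 212--241.

\bibitem{ringel} C.~M.~Ringel, The representation type of local algebras. In: Representations of Algebras, Lecture Notes in Math. 488, Springer-Verlag, 1975, 282--305.

\end{thebibliography}
\end{document}
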